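\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\pv}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\Om}[2]{\ensuremath{\overline{\Omega}_{#1}\mathsf{#2}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\malcev}{\mathbin{\text{\textcircled{\scriptsize$m$}}}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\begin{document}

\title[Faithful actions, counting, and irreducibility]{Faithful actions
  on minimum ideals, counting between markers, and join irreducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Almeida and Kl\'ima that, for
  pseudovarieties with suitable closure properties, relatively free
  profinite semigroups on at least two generators act faithfully on
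  both sides of their minimum ideals. The proof cuts a finite word at
  the occurrences of a marker and counts the pieces modulo a prime. It
  needs only two of the original hypotheses, and it adapts to
  completely regular semigroups. We also prove their join
  irreducibility theorems, including the one for the Krohn-Rhodes
  complexity pseudovarieties, by a direct substitution in which minimum
  ideals play no part.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

Regular languages are classified by the finite semigroups that
recognize them. Varieties of languages correspond to pseudovarieties of
semigroups \cite{Eilenberg}, and positive varieties to pseudovarieties
of ordered semigroups \cite{Pin}. A pseudovariety \pv V has free
objects \Om AV among profinite semigroups, and questions about \pv V
can often be turned into questions about their structure.

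One such question is whether \pv V can lie below a join without lying
below one of its terms. For the pseudovariety $\bar{\pv H}$ of
semigroups with all subgroups in~\pv H, irreducibility results were
obtained by Margolis, Sapir, and Weil \cite{MSW} when \pv H is closed
under extensions, by Rhodes and Steinberg \cite[Section~7.4]{RS} when
\pv H contains a non-nilpotent group, and by Almeida and Kl\'ima
\cite{AK16} in general. Lee, Rhodes, and Steinberg \cite{LRS} studied
the question for finitely generated pseudovarieties. See
\cite{Survey} for a survey.

In \cite{AK}, Almeida and Kl\'ima approached it through the left and
right actions of \Om AV on its minimum ideal. Their main
representation theorem \cite[Theorem~5.7]{AK} says that both actions
are faithful when $|A|\ge2$, provided that \pv V is monoidal, contains
the semilattices, is closed under Birget expansions, and satisfies
$\pv V*\pv D=\pv V$ and $\pv V\bullet\pv{Ab}_p=\pv V$ for some
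prime~$p$. The last equation expresses closure under a Rees matrix
extension, recalled below. Their proof starts from the solution of the
pseudoidentity problem for $\pv V*\pv D_n$ and develops an encoding of
pseudowords, its effect on Green's relations, and letter cancelation.
It then treats the elements outside the minimum ideal, and finally
produces enough torsion inside that ideal by a case analysis. From a
weak form of faithfulness they also derive join irreducibility in the
lattice of pseudovarieties of ordered semigroups
\cite[Theorems~9.1 and~9.3]{AK}.

We prove the representation theorem from the two equations alone
(Theorem~\ref{t:ggm}), with none of these intermediate steps. Given a
homomorphism to a finite semigroup, we cut each word before the
occurrences of a marker and count, modulo~$p$, the pieces with a given
value. Since the first and the last piece are counted too, the count is
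additive at a marker, and so a right factor from the minimum ideal can
be subtracted off. Appending one or two letters then reveals the value
of the last piece, and that is enough. With single letters as markers,
the same argument gives the completely regular case
\cite[Theorem~7.5]{AK}, whose original proof depends on the solution of
a pseudoidentity problem by Almeida and Trotter \cite{AT}.

Several ingredients are borrowed. The use of a marker without
self-overlap, and of the Rees matrix extension to count factors between
consecutive markers modulo~$p$, comes from the proof of
\cite[Theorem~5.6]{AK}. The extension itself goes back to the synthesis
theory of Rhodes and Allen \cite{RA} and was applied to irreducibility
in~\cite{AK16}. Lemma~\ref{l:window} is the easy half of the standard
description of $\pv V*\pv D$ \cite{Straubing85,Almeida}. What is new is
the additive count and the way the last piece is recovered from it.

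For join irreducibility we reuse an inequality from the proof of
\cite[Theorem~9.1]{AK}. There its variables are replaced by carefully
chosen elements of a minimum ideal. We show that four plain products
will do. This removes the faithfulness hypothesis, and it makes a
separate argument for pseudovarieties closed under concatenation
unnecessary.

No result of \cite{AK} is used in our proofs. We do not reprove its
results on weak faithfulness or on translational hulls, which we do not
need. The statements are compared in a table at the end of
Section~\ref{sec:irreducibility}.

\section{Preliminaries}
\label{sec:prelims}

General references are \cite{Almeida} and~\cite{RS}. Throughout, $A$~is
a finite alphabet with at least two letters. We write $[P]$ for $1$ if
the statement $P$ is true and for $0$ otherwise.

\subsection{Pseudovarieties and free profinite semigroups}

We denote by \pv S, \pv A, \pv{Sl}, \pv{CR}, \pv D, and $\pv{Ab}_m$ the
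pseudovarieties of all finite semigroups, aperiodic semigroups,
semilattices, completely regular semigroups, definite semigroups, and
Abelian groups of exponent dividing~$m$. The pseudovariety \pv{DS}
consists of the finite semigroups whose regular $\mathcal D$-classes are
subsemigroups, and $\pv C_n$ of those of complexity at most~$n$. The
semidirect and Mal'cev products are written $*$ and $\malcev$.

Every homomorphism $A^+\to S\in\pv V$ induces a continuous homomorphism
$\Om AV\to S$ with the same image, which we denote by the same symbol.
These homomorphisms separate the points of~\Om AV. A function $F$
on~$A^+$ is \emph{\pv V-recognizable} if there is a homomorphism
$\psi:A^+\to S\in\pv V$ such that $\psi(x)$ determines $F(x)$. In that
case $\psi(x)$ also determines $F(xq)$, for each fixed word~$q$.

A profinite semigroup with minimum ideal $K$ is \emph{generalized group
  mapping (GGM)} if it acts faithfully on both sides of~$K$. That is,
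$u=v$ whenever $uw=vw$ for all $w\in K$, and also whenever $wu=wv$ for
all $w\in K$. The pseudovariety \pv V is \emph{GGM} if \Om AV is GGM
for every finite $A$ with $|A|\ge2$.

\subsection{The Rees matrix extension}
\label{sec:extension}

Let $S$ be a semigroup, $T$ a commutative monoid written additively,
and $f:S^1\to T$ a function. The semigroup $M(S,T,f)$ is the disjoint
union of the subsemigroup $S$ and the ideal $S^1\times T\times S^1$,
with
\begin{gather*}
  s(s_1,t,s_2)=(ss_1,t,s_2),\qquad (s_1,t,s_2)s=(s_1,t,s_2s),\\
  (s_1,t,s_2)(s_1',t',s_2')=(s_1,\,t+f(s_2s_1')+t',\,s_2').
\end{gather*}
For $z=(1,0,1)$ and $s_1,\ldots,s_k\in S$, these rules give
\begin{equation}
  \label{eq:sum}
  zs_1zs_2\cdots zs_kz=\bigl(1,\,f(s_1)+\cdots+f(s_k),\,1\bigr).
\end{equation}

For $\pv W=\pv{Sl}$ or $\pv W=\pv{Ab}_m$ with $m\ge2$, the equation
$\pv V\bullet\pv W=\pv V$ of~\cite{AK} means that $M(S,T,f)\in\pv V$
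for all $S\in\pv V$, all monoids $T\in\pv W$, and all~$f$. It implies
that \pv V contains~\pv W. It also implies that \pv V contains the
finite left-zero and right-zero semigroups, since
$S^1\times\{0\}\times S^1$ is a rectangular band in $M(S,T,0)$, and
that \pv V contains \pv{Sl}, since $M(S,T,f)$ maps onto the two-element
semilattice.

If $T$ is a group, then the ideal $S^1\times T\times S^1$ is completely
simple, with maximal subgroups isomorphic to~$T$. Hence, for a
pseudovariety of groups \pv H containing $\ZZ/m\ZZ$,
\begin{equation}
  \label{eq:examples}
  \pv V\bullet\pv{Ab}_m=\pv V
  \quad\text{for}\quad
  \pv V\in\{\bar{\pv H},\ \pv{DS}\cap\bar{\pv H},\
  \pv{CR}\cap\bar{\pv H}\}.
\end{equation}

\subsection{Sliding windows}

The equation $\pv V*\pv D=\pv V$ is used only through the following
lemma, whose conclusion is left-right symmetric.

\begin{Lemma}
  \label{l:window}
  Suppose that $\pv V*\pv D=\pv V$. Let $z$ be an idempotent of
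  $M\in\pv V$, let $n\ge1$, and let $g:A^n\to M$ be a function. For
  $x\in A^+$, let $q_1,\ldots,q_k$ be the successive factors of $x$ of
  length~$n$, and put
  \[
    G(x)=z\,g(q_1)\cdots g(q_k)\,z.
  \]
  Then $G$ is \pv V-recognizable.
\end{Lemma}

\begin{proof}
  Let $D\in\pv D$ consist of the nonempty words of length at most~$n$,
  the product $q\cdot q'$ being the longest suffix of $qq'$ of length at
  most~$n$. The monoid $D^1$ is obtained by adding the empty word. It
  acts on $M^{D^1}$ by $({}^dh)(q)=h(q\cdot d)$, and the semidirect
  product $M^{D^1}*D$ lies in~\pv V. Put $g(q)=z$ for $|q|<n$, and send
  each letter $c$ to $(h_c,c)$, where $h_c(q)=g(q\cdot c)$. The first
  component of the image of $x=c_1\cdots c_\ell$, evaluated at the empty
  word, is
  \[
    g(c_1)\,g(c_1\cdot c_2)\cdots g(c_1\cdot\ldots\cdot c_\ell)
    =z^{\min(\ell,n-1)}g(q_1)\cdots g(q_k).
  \]
  Multiplying it by $z$ on both sides gives $G(x)$.
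\end{proof}

\section{Counting between markers}
\label{sec:counting}

In this section we fix an integer $m\ge2$ and an onto homomorphism
$\varphi:A^+\to S\in\pv V$. We let $K$ be the minimum ideal of~\Om AV.

A \emph{marker} is a word $s\in A^+$ such that no shorter nonempty word
is both a prefix and a suffix of~$s$. Cut a word $x\in A^+$ immediately
before each occurrence of~$s$, and call the resulting nonempty words the
\emph{pieces} of~$x$. The last piece is denoted $\tau_s(x)$. It begins
with $s$ if $s$ occurs in~$x$, and it is $x$ itself otherwise. For
$t\in S$, let
\[
  N_{s,t}(x)=\#\{\text{pieces of $x$ that $\varphi$ maps to $t$}\}
  \in\ZZ/m\ZZ,
\]
pieces being counted with multiplicity. Occurrences of $s$ cannot
overlap, so the pieces of $xsw$ are those of $x$ followed by those
of~$sw$. Thus
\begin{equation}
  \label{eq:additive}
  N_{s,t}(xsw)=N_{s,t}(x)+N_{s,t}(sw)
  \qquad(x\in A^+,\ w\in A^*).
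\end{equation}

\begin{Lemma}
  \label{l:recognizable}
  Suppose that $\pv V\bullet\pv{Ab}_m=\pv V$ and that $S$ is not a
  monoid. If\/ $\pv V*\pv D=\pv V$, or if the marker $s$ is a letter,
  then $N_{s,t}$ is \pv V-recognizable.
\end{Lemma}

\begin{proof}
  Let $f:S^1\to\ZZ/m\ZZ$ be the indicator function of~$t$, and let
  $M=M(S,\ZZ/m\ZZ,f)\in\pv V$. Since $t\ne1$, the element $z=(1,0,1)$ is
  idempotent. Let $n=|s|$. For $q\in A^n$ with first letter~$c$, put
  $g(q)=z\varphi(c)$ if $q=s$, and $g(q)=\varphi(c)$ otherwise. The
  function $G$ of Lemma~\ref{l:window} is \pv V-recognizable. For $n=1$
  this needs no hypothesis, as $g$ extends to a homomorphism
  $A^+\to M$.

  Let $a$ be a letter other than the last letter of~$s$. The word
  $xa^{n-1}$ has one factor of length $n$ starting at each position
  of~$x$, and this factor is $s$ exactly when an occurrence of $s$
  in~$x$ starts there. So, if $x_1,\ldots,x_k$ are the pieces of~$x$,
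  then $z^2=z$ and \eqref{eq:sum} give
  \[
    G(xa^{n-1})=z\varphi(x_1)z\varphi(x_2)\cdots z\varphi(x_k)z
    =\bigl(1,N_{s,t}(x),1\bigr).\qedhere
  \]
\end{proof}

The next two lemmas concern elements $u,v\in\Om AV$ such that
\begin{equation}
  \label{eq:same-action}
  uw=vw\quad\text{for all }w\in K.
\end{equation}

\begin{Lemma}
  \label{l:words}
  Assume \eqref{eq:same-action}. Let $\Sigma$ be a finite set of markers
  such that $N_{s,t}$ is \pv V-recognizable for all $s\in\Sigma$ and
  $t\in S$. Then there are words $x,y\in A^+$ such that
  $\varphi(x)=\varphi(u)$, $\varphi(y)=\varphi(v)$, and
  \[
    N_{s,t}(xc)=N_{s,t}(yc)\qquad(s\in\Sigma,\ t\in S,\ c\in A^*).
  \]
\end{Lemma}

\begin{proof}
  Let $\psi$ be the direct product of $\varphi$ and of homomorphisms
  recognizing these finitely many functions. Fix $w_0\in K$, and choose
  words $x,y,w$ with the same images under $\psi$ as $u,v,w_0$. Since
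  $csw_0\in K$, we have $\psi(xcsw)=\psi(ycsw)$, and so
  $N_{s,t}(xcsw)=N_{s,t}(ycsw)$. Apply \eqref{eq:additive} and subtract
  $N_{s,t}(sw)$.
\end{proof}

\begin{Lemma}
  \label{l:cancel}
  Assume \eqref{eq:same-action}. If $\varphi(u),\varphi(v)\in S^1t$ for
  some $t$ in the minimum ideal of~$S$, then $\varphi(u)=\varphi(v)$.
\end{Lemma}

\begin{proof}
  Let $w\in K$. The element $t$ generates a minimal right ideal of~$S$,
  so $t\varphi(wr)=t$ for some $r\in\Om AV$. Therefore
  $\varphi(u)=\varphi(uwr)=\varphi(vwr)=\varphi(v)$.
\end{proof}

\section{Faithfulness}
\label{sec:ggm}

\subsection{The main theorem}

The following statement contains \cite[Theorem~5.7]{AK}.

\begin{Thm}
  \label{t:ggm}
  Let \pv V be a pseudovariety of semigroups such that
  \begin{enumerate}[(i)]
  \item $\pv V*\pv D=\pv V$;
  \item $\pv V\bullet\pv{Ab}_p=\pv V$ for some prime~$p$.
  \end{enumerate}
  Then \pv V is GGM.
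\end{Thm}

\begin{proof}
  Let $u,v\in\Om AV$ satisfy \eqref{eq:same-action}. We show that
  $\varphi(u)=\varphi(v)$ for every onto homomorphism
  $\varphi:A^+\to S\in\pv V$. As \pv V contains the finite right-zero
  semigroups, we may refine $\varphi$ so that $\varphi(x)$ determines
  the last letter of~$x$. Then $S$ maps onto a nontrivial right-zero
  semigroup, so it is not a monoid.

  Choose distinct letters $a,b$ and a word $r$ that $\varphi$ maps into
  the minimum ideal of~$S$, and put
  \[
    s=a^{|r|+1}\,b\,r\,b^2.
  \]
  A nonempty word that is both a prefix and a suffix of $s$ ends
  with~$b$, so it begins with $a^{|r|+1}$. This power occurs in $s$ only
  as a prefix, so the word is $s$ itself. Thus $s$ is a marker. By
  Lemma~\ref{l:recognizable} with $m=p$, we may apply
  Lemma~\ref{l:words} to $\Sigma=\{s\}$. Let $x$ and $y$ be the words it
  provides, and put $t=\varphi(\tau_s(x))$.

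  Choose $c\in\{a,ab\}$ so that $c$ and $x$ have different last letters.
  Since $s$ ends with $b^2$, appending $c$ to a word creates no new
  occurrence of~$s$. It only lengthens the last piece, and the
  lengthened piece is not mapped to~$t$, because it has the wrong last
  letter. Hence
  \begin{align*}
    N_{s,t}(x)-N_{s,t}(xc)&=1,\\
    N_{s,t}(y)-N_{s,t}(yc)&=[\varphi(\tau_s(y))=t].
  \end{align*}
  The left sides are equal by Lemma~\ref{l:words}, so
  $\varphi(\tau_s(y))=t$.

  If $s$ occurs in neither $x$ nor~$y$, then each of them is its own
  last piece, and $\varphi(u)=t=\varphi(v)$. Otherwise, one of
  $\tau_s(x)$ and $\tau_s(y)$ begins with~$s$, so $t$ lies in the
  minimum ideal of~$S$. As $\varphi(x),\varphi(y)\in S^1t$,
  Lemma~\ref{l:cancel} gives $\varphi(u)=\varphi(v)$. Thus the left
  action is faithful.

  We have used only (ii) and the conclusion of Lemma~\ref{l:window}.
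  Both pass to the pseudovariety of the opposites of the members
  of~\pv V. For (ii), this is because the opposite of $M(S,T,f)$ is
  isomorphic to $M(S^{\mathrm{op}},T,f)$, by exchanging the outer
  coordinates. For Lemma~\ref{l:window}, it suffices to reverse all
  words. So the right action is faithful as well.
\end{proof}

Since $\bar{\pv H}*\pv D=\bar{\pv H}$, the theorem and
\eqref{eq:examples} yield the principal examples.

\begin{Cor}
  \label{c:barH}
  If\/ \pv H is a nontrivial pseudovariety of groups, then
  $\bar{\pv H}$ is GGM.\qed
\end{Cor}

\subsection{The completely regular case}

Inside \pv{CR}, letters suffice as markers, and so no windows are
needed.

\begin{Thm}
  \label{t:ggm-CR}
  Let $\pv V\subseteq\pv{CR}$ be a pseudovariety such that
  $\pv V\bullet\pv{Ab}_m=\pv V$, where $m\ge2$. If $m\ge3$ or $|A|\ge3$,
  then \Om AV is GGM.
\end{Thm}

\begin{proof}
  By symmetry, it is again enough to show that \eqref{eq:same-action}
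  implies $\varphi(u)=\varphi(v)$ for every onto homomorphism
  $\varphi:A^+\to S\in\pv V$. By Subsection~\ref{sec:extension}, we may
  assume that the image of a word determines its last letter, its set
  of letters, and the number of occurrences of each letter modulo~$m$.
  By Lemma~\ref{l:recognizable}, we may apply Lemma~\ref{l:words} to
  $\Sigma=A$, obtaining words $x$ and~$y$.

  Let $s\in A$ and $t=\varphi(\tau_s(x))$. Choose a letter $c\ne s$,
  different also from the last letter of $x$ if $|A|\ge3$. Appending $c$
  lengthens the last piece and changes its image, since it changes the
  number of occurrences of~$c$. Comparing the effects on $N_{s,t}(x)$
  and $N_{s,t}(y)$, we get
  \[
    1=[\varphi(\tau_s(y))=t]-[\varphi(\tau_s(y)c)=t]
    \quad\text{in }\ZZ/m\ZZ.
  \]
  If $m\ge3$, this forces the first bracket to be~$1$. If $|A|\ge3$, the
  second bracket vanishes, with the same result. Thus
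  $\varphi(\tau_s(x))=\varphi(\tau_s(y))$ for every letter~$s$.

  If some letter $s$ is missing from~$x$, then it is missing from
  $\tau_s(y)$, and hence from~$y$. Both words are then their own last
  pieces, and we are done. Otherwise, let $s$ be the letter whose last
  occurrence in $x$ is leftmost, so that $\tau_s(x)$ contains every
  letter. Since $S$ is a semilattice of completely simple semigroups,
  $\varphi(\tau_s(x))$ lies in its minimum ideal, and
  Lemma~\ref{l:cancel} applies.
\end{proof}

A nontrivial pseudovariety of groups other than $\pv{Ab}_2$ contains
$\ZZ/m\ZZ$ for some $m\ge3$. In view of \eqref{eq:examples}, we recover
\cite[Theorem~7.5]{AK}, whose one-letter case is trivial because the
semigroup is then a group.

\begin{Cor}
  \label{c:CRH}
  Let \pv H be a nontrivial pseudovariety of groups. If $|A|\ge3$ or
  $\pv H\ne\pv{Ab}_2$, then
  $\overline{\Omega}_A(\pv{CR}\cap\bar{\pv H})$ is GGM.\qed
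\end{Cor}

\section{Join irreducibility}
\label{sec:irreducibility}

A pseudovariety of semigroups \pv V is regarded as a pseudovariety of
ordered semigroups by equipping its members with all their stable
partial orders, including equality. We say that \pv V is \emph{finite
  join irreducible (fji)} if $\pv V\subseteq\pv U\vee\pv W$ implies
$\pv V\subseteq\pv U$ or $\pv V\subseteq\pv W$, for all pseudovarieties
of \emph{ordered} semigroups \pv U and~\pv W. This implies the
corresponding property in the lattice of pseudovarieties of semigroups.

We use the ordered form of Reiterman's theorem
\cite{Molchanov,PinWeil}: the pseudovarieties of ordered semigroups are
exactly the classes defined by sets of inequalities $u\le v$, with
$u,v\in\Om AS$ for finite alphabets~$A$. As usual, $x^\omega$ and
$x^{\omega-1}$ are the limits of $x^{k!}$ and $x^{k!-1}$.

The next lemma isolates the inequality used in the proof of
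\cite[Theorem~9.1]{AK}.

\begin{Lemma}
  \label{l:square}
  Let $a,b,c,d$ be elements of a finite ordered semigroup. If $a\le c$
  and $b\le d$, or if $a\le b$ and $c\le d$, then
  \[
    b^{\omega-1}a\,c^{\omega-1}\le b^\omega d^{\omega-1}c^\omega.
  \]
\end{Lemma}

\begin{proof}
  In the first case, the left side is at most
  $b^{\omega-1}c^\omega=b^\omega b^{\omega-1}c^\omega$, and $b\le d$. In
  the second, it is at most
  $b^\omega c^{\omega-1}=b^\omega c^{\omega-1}c^\omega$, and $c\le d$.
\end{proof}

\begin{Thm}
  \label{t:fji}
  Let \pv V be a pseudovariety of semigroups such that
  $\pv V\bullet\pv{Sl}=\pv V$, or $\pv V\bullet\pv{Ab}_p=\pv V$ for some
  prime~$p$. Then \pv V is fji.
\end{Thm}

\begin{proof}
  Let $T$ be the monoid $(\{0,1\},\max)$ in the first case and
  $\ZZ/p\ZZ$ in the second. Suppose that \pv V is contained in neither
  \pv U nor~\pv W. Then there are inequalities $u_1\le u_2$, valid
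  in~\pv U, and $w_1\le w_2$, valid in~\pv W, that both fail in~\pv V.
  Write them over a common alphabet~$A$. Taking a direct product, we
  find a continuous homomorphism $\varphi:\Om AS\to S\in\pv V$ with
  $\varphi(u_1)\ne\varphi(u_2)$ and $\varphi(w_1)\ne\varphi(w_2)$.

  Let $y$ and $y'$ be new letters, and put
  \[
    x_{ij}=u_i\,y\,w_j\,y'\qquad(i,j\in\{1,2\}).
  \]
  Then \pv U satisfies $x_{1j}\le x_{2j}$, and \pv W satisfies
  $x_{i1}\le x_{i2}$. By Lemma~\ref{l:square}, both of them, and hence
  their join, satisfy
  \begin{equation}
    \label{eq:separating}
    y'\,x_{12}^{\omega-1}\,x_{11}\,x_{21}^{\omega-1}
    \le
    y'\,x_{12}^{\omega}\,x_{22}^{\omega-1}\,x_{21}^{\omega}.
  \end{equation}
  It remains to give the two sides different values in a member
  of~\pv V.

  First extend $\varphi$ by sending $y$ to the element $(1,0,1)$ of
  $S'=M(S,T,0)\in\pv V$. The four elements
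  \[
    \varphi(u_iyw_j)=\bigl(\varphi(u_i),0,\varphi(w_j)\bigr)
  \]
  are distinct. Let $f:(S')^1\to T$ be the indicator function of
  $\varphi(u_2yw_2)$, and extend $\varphi$ again by sending $y'$ to the
  element $(1,0,1)$ of $M(S',T,f)\in\pv V$. By \eqref{eq:sum}, the
  letter $y'$ followed by a finite product of factors $x_{ij}$ is mapped
  to $(1,\ell\cdot1,1)$, where $\ell$ is the number of factors
  $x_{22}$. So the middle coordinate is $0$ for the left side
  of~\eqref{eq:separating}, and it is $(k!-1)\cdot1$, with $k$ large,
  for the right side. The latter is $1$ in $(\{0,1\},\max)$ and $-1$ in
  $\ZZ/p\ZZ$. Hence \eqref{eq:separating} fails in~\pv V, and
  $\pv V\not\subseteq\pv U\vee\pv W$.
\end{proof}

The variety of languages of a pseudovariety \pv V is closed under
concatenation if and only if $\pv A\malcev\pv V=\pv V$
\cite{Straubing79,CPS}. So the next result contains
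\cite[Theorem~9.3]{AK}, where \pv V is also required to contain a
nontrivial group.

\begin{Cor}
  \label{c:concatenation}
  If $\pv A\malcev\pv V=\pv V$, then \pv V is fji.
\end{Cor}

\begin{proof}
  Let $S\in\pv V$ and let $T$ be a monoid in~\pv{Sl}. The ideal
  $S^1\times T\times S^1$ of $M(S,T,f)$ satisfies $x^2=x^3$, so it is
  aperiodic. The Rees quotient by this ideal is $S$ with a zero
  adjoined, which is an image of the product of $S$ with the two-element
  semilattice. It lies in~\pv V, because $\pv{Sl}\subseteq\pv
  A\subseteq\pv V$. Hence $M(S,T,f)\in\pv A\malcev\pv V=\pv V$. Thus
  $\pv V\bullet\pv{Sl}=\pv V$, and Theorem~\ref{t:fji} applies.
\end{proof}

The equation $\pv A\malcev\pv V=\pv V$ holds for $\bar{\pv H}$ and, by
the Fundamental Lemma of Complexity, for $\pv C_n$
\cite[Corollary~4.9.4]{RS}. It is preserved by intersections. Together
with \eqref{eq:examples}, this gives the applications of~\cite{AK},
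among them the answer to the first part of \cite[Problem~43]{RS}.

\begin{Cor}
  \label{c:fji-examples}
  Let \pv H be a pseudovariety of groups and let $n\ge0$. Then
  $\bar{\pv H}$ and $\pv C_n\cap\bar{\pv H}$ are fji, and in particular
  so are \pv A and $\pv C_n$. If\/ \pv H is nontrivial, then
  $\pv{DS}\cap\bar{\pv H}$ and $\pv{CR}\cap\bar{\pv H}$ are fji.\qed
\end{Cor}

A pseudovariety of semigroups \pv V is \emph{order primitive} if no
pseudovariety of ordered semigroups properly contained in \pv V
generates it when the orders are forgotten. For completeness we include
the usual deduction of this property, found also
in~\cite[Section~9]{AK}.

\begin{Cor}
  \label{c:primitive}
  Every fji pseudovariety, and so each of those in
  Corollary~\ref{c:fji-examples}, is order primitive.
\end{Cor}

\begin{proof}
  Suppose that $\pv U\subseteq\pv V$ generates~\pv V, and let $\pv U^d$
  be obtained from \pv U by reversing the orders. For
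  $(S,\le)\in\pv U$, the diagonal embeds $(S,=)$ in
  $(S,\le)\times(S,\ge)$. So $\pv U\vee\pv U^d$ contains $(S,=)$ for
  every $S\in\pv V$, and hence also $S$ with any stable order. Thus
  $\pv V\subseteq\pv U$ or $\pv V\subseteq\pv U^d$. These inclusions are
  equivalent, since $\pv V^d=\pv V$.
\end{proof}

Table~\ref{tab:summary} lists the theorems of \cite{AK} proved above.

\begin{table}[ht]
  \centering
  \small
  \begin{tabular}{l|l|p{6.3cm}}
    in \cite{AK} & here & change in the hypotheses\\
    \hline
    Theorem 5.7 & Theorem~\ref{t:ggm}
      & monoidality, containment of \pv{Sl}, and closure under Birget
        expansions not assumed\\
    Theorem 7.5 & Corollary~\ref{c:CRH}
      & none; generalized in Theorem~\ref{t:ggm-CR}\\
    Theorem 9.1 & Theorem~\ref{t:fji}
      & weak faithfulness and containment of \pv{Sl} not assumed\\
    Theorem 9.3 & Corollary~\ref{c:concatenation}
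      & no nontrivial group required
  \end{tabular}
  \medskip
  \caption{Comparison of the statements}
  \label{tab:summary}
\end{table}

\begin{thebibliography}{99}

\bibitem{Almeida}
J.~Almeida, \emph{Finite semigroups and universal algebra}, World
Scientific, 1994.

\bibitem{Survey}
J.~Almeida, \emph{Pseudovarieties of semigroups}, arXiv:2503.22546,
2025.

\bibitem{AK16}
J.~Almeida and O.~Kl\'ima, \emph{On the irreducibility of
  pseudovarieties of semigroups}, J. Pure Appl. Algebra \textbf{220}
(2016), 1517--1524.

\bibitem{AK}
J.~Almeida and O.~Kl\'ima, \emph{Representations of relatively free
  profinite semigroups, irreducibility, and order primitivity}, Trans.
Amer. Math. Soc. \textbf{373} (2020), 1941--1981. Statement numbers refer
to the preprint arXiv:1509.01389.

\bibitem{AT}
J.~Almeida and P.~G. Trotter, \emph{The pseudoidentity problem and
  reducibility for completely regular semigroups}, Bull. Austral. Math.
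Soc. \textbf{63} (2001), 407--433.

\bibitem{CPS}
L.~Chaubard, J.-\'E. Pin, and H.~Straubing, \emph{Actions, wreath
  products of $\mathcal C$-varieties and concatenation product},
Theoret. Comput. Sci. \textbf{356} (2006), 73--89.

\bibitem{Eilenberg}
S.~Eilenberg, \emph{Automata, languages and machines}, vol.~B, Academic
Press, 1976.

\bibitem{LRS}
E.~W.~H. Lee, J.~Rhodes, and B.~Steinberg, \emph{Join irreducible
  semigroups}, arXiv:1702.03753.

\bibitem{MSW}
S.~Margolis, M.~Sapir, and P.~Weil, \emph{Irreducibility of certain
  pseudovarieties}, Comm. Algebra \textbf{26} (1998), 779--792.

\bibitem{Molchanov}
V.~A. Molchanov, \emph{Nonstandard characterization of
  pseudovarieties}, Algebra Universalis \textbf{33} (1995), 533--547.

\bibitem{Pin}
J.-\'E. Pin, \emph{A variety theorem without complementation}, Russian
Math. (Iz. VUZ) \textbf{39} (1995).

\bibitem{PinWeil}
J.-\'E. Pin and P.~Weil, \emph{A Reiterman theorem for pseudovarieties
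  of finite first-order structures}, Algebra Universalis \textbf{35}
(1996), 577--595.

\bibitem{RA}
J.~Rhodes and D.~Allen, Jr., \emph{Synthesis of the classical and modern
  theory of finite semigroups}, Adv. Math. \textbf{11} (1973),
238--266.

\bibitem{RS}
J.~Rhodes and B.~Steinberg, \emph{The $q$-theory of finite semigroups},
Springer, 2009.

\bibitem{Straubing79}
H.~Straubing, \emph{Aperiodic homomorphisms and the concatenation
  product of recognizable sets}, J. Pure Appl. Algebra \textbf{15}
(1979), 319--327.

\bibitem{Straubing85}
H.~Straubing, \emph{Finite semigroup varieties of the form $V*D$}, J.
Pure Appl. Algebra \textbf{36} (1985), 53--94.

\end{thebibliography}

\end{document}
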